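\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\tr}{tr}
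\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On cusp fields and trace fields of hyperbolic Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Reid asked when the cusp field of a hyperbolic knot equals its trace field. We answer this question, up to a fixed field of constants, for the general Dehn fillings of an arbitrary cusped hyperbolic $3$-manifold $\cM$. The only obstruction is geometric isolation.

First, we prove that the shape of an unfilled cusp generates the invariant trace field of a general filling of $\cM$, over the field of definition of the deformation variety, if and only if no set of filled cusps is isolated from that cusp.

Second, we prove that the index of a cusp field in the invariant trace field is bounded in terms of the volume, unless the cusp shape is constant under a cone deformation along short geodesics.

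Finally, for each $n\geq 2$, we show that the two fields are equal for almost all two-bridge links with $n$ twist regions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivating question}
All hyperbolic $3$-manifolds in this paper are orientable, complete and of finite volume. Such a manifold $\cN=\mathbb{H}^3/\Gamma$ determines a number field
\[
k(\cN):=\Q(\tr^2\gamma\;:\;\gamma\in\Gamma),
\]
its \emph{invariant trace field}. For a link complement in $S^3$ this is the ordinary trace field \cite{MR}. A cusp of $\cN$ has a Euclidean cross-section similar to $\C/(\Z+\tau\Z)$, and $\Q(\tau)$ is called its \emph{cusp field}. Neumann and Reid showed that $\Q(\tau)\subset k(\cN)$, and raised the following in 1992 \cite[\S10, Question 2]{NR1}. See also \cite[Question 1.1]{Wa}.

\begin{question}[Neumann--Reid]\label{qNR}
For which hyperbolic knot complements is the cusp field equal to the trace field?
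\end{question}

The same can be asked of any cusp of any hyperbolic $3$-manifold. Equality is by far the most common outcome in computations, but it has been proved for only a few infinite families. It holds for the one-cusped fillings of the Whitehead link complement \cite{NR1} and of the $6^2_2$ link complement \cite{CDHMMW}. Mondal \cite{Mo} recently added the one-cusped fillings of the sisters of these two manifolds. Each of these proofs works with an explicit triangulation by four tetrahedra. Chesebro \cite{Ch} gives a sufficient condition for two-bridge links and reviews the state of the question.

There is also a known mechanism that makes the two fields very different. In \cite{NR2}, Neumann and Reid found cusps whose shape does not change when another cusp is filled. They called this \emph{geometric isolation}; see also \cite{Ca}. The degree of the trace field tends to infinity under filling, by a theorem of Hodgson (see \cite{LR}) extended by Jeon \cite{Je1,Je2}. An isolated cusp therefore produces cusp fields of arbitrarily large index.

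We show that no other mechanism produces unbounded index under Dehn filling.

\subsection{Main results}
Let $\cM$ be a hyperbolic $3$-manifold. We fill the cusps numbered $1,\dots,n$ along slopes $\alpha=(\alpha_1,\dots,\alpha_n)$, where $\alpha_i=p_i/q_i$, and call the result $\cM(\alpha)$. Let $\fc$ be a cusp that is not filled, and let $\tau(\alpha)$ be its shape in $\cM(\alpha)$.

The $\mathrm{PSL}_2(\C)$-characters of $\cM$ for which all unfilled cusps stay parabolic form an algebraic set. It has a unique component $\cC$ through the complete structure. We write $k_{\cM}$ for the field of definition of $\cC$. This number field lies in $k(\cM)$, and in $k(\cM(\alpha))$ whenever the slopes are long (Lemma \ref{lem:const}).

Let $u_i,v_i$ $(1\le i\le n)$ be the logarithmic holonomies of the meridian and longitude of the $i$-th cusp. Near the complete structure, the $v_i$ and the shape $\tau$ of $\fc$ are holomorphic functions of $u_1,\dots,u_n$.

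\begin{definition}\label{def:iso}
A non-empty set $J\subset\{1,\dots,n\}$ is isolated from $\fc$ if $\tau$ and all $v_i$ with $i\notin J$ are independent of the variables $u_k$, $k\in J$.
\end{definition}

For $n=1$ this is geometric isolation in the sense of \cite{NR2}. For $n\ge2$ we have to set aside the fillings whose slopes are linearly related to each other.

\begin{definition}\label{def:gen}
Let $R>0$ and let $\cA\subset\mathrm{GL}_2(\Q)$ be finite. We call $\alpha$ $(R,\cA)$-general if $|p_i|+|q_i|\ge R$ for all $i$, and $\alpha_k\ne A\alpha_i$ for all $i\neq k$ and $A\in\cA$, where $A$ acts as a M\"obius transformation. A statement holds for general $\alpha$ if there are $R$ and $\cA$ such that it holds for every $(R,\cA)$-general $\alpha$.
\end{definition}

The $(R,\cA)$-general tuples have density one. If $n=1$, they include all but finitely many slopes. Our first main result makes no assumption on $\cM$ or on its cusp shapes.

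\begin{theorem}\label{thm1}
Let $\cM$ and $\fc$ be as above.
\begin{enumerate}
\item If no set of cusps is isolated from $\fc$, then
\[
k(\cM(\alpha))=k_{\cM}\big(\tau(\alpha)\big)\quad\text{for general }\alpha.
\]
\item If some set of cusps is isolated from $\fc$, then for every $R$ and $\cA$ the degree $[k(\cM(\alpha)):k_{\cM}(\tau(\alpha))]$ is unbounded on the $(R,\cA)$-general tuples.
\end{enumerate}
\end{theorem}

In the first case the cusp field has index at most $[k_{\cM}:\Q]$, and it is the whole invariant trace field if $k_{\cM}=\Q$. For one filled cusp the statement becomes simpler.

\begin{corollary}\label{cor1}
Let $\cM$ have two cusps, one of which is filled. Exactly one of the following holds:
\begin{enumerate}
\item $k(\cM(\alpha))=k_{\cM}(\tau(\alpha))$ for all but finitely many slopes $\alpha$;
\item $\tau$ is constant, and $[k(\cM(\alpha)):\Q(\tau(\alpha))]\to\infty$ as $|p|+|q|\to\infty$.
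\end{enumerate}
If the curve $\cC$ is defined over $\Q$, then the cusp field of $\cM(\alpha)$ equals its invariant trace field for all but finitely many $\alpha$.
\end{corollary}

This applies to every twist family of knots whose union with the twisting circle is a hyperbolic link.

The second main result excludes no slopes, and so covers all manifolds of bounded volume. It is a converse to the construction of Neumann and Reid.

\begin{theorem}\label{thm2}
For all $V,\varepsilon>0$ there is a constant $C$ with the following property. Let $\cN$ be a hyperbolic $3$-manifold of volume at most $V$, and let $\fc$ be a cusp of $\cN$ of shape $\tau$. Suppose
\[
[k(\cN):\Q(\tau)]>C.
\]
Then $\cN$ contains disjoint simple closed geodesics $\gamma_1,\dots,\gamma_n$ of length less than $\varepsilon$, and there are integers $b_1,\dots,b_n$, not all zero, such that the metric of $\cN$ deforms through hyperbolic cone metrics with cone angles $2\pi+sb_i$ along $\gamma_i$ ($s$ real and small) in which the shape of $\fc$ is constant.
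\end{theorem}

Lastly, we check the hypotheses of Theorem \ref{thm1} for a classical family. Write $C(a_1,\dots,a_n)$ for the two-bridge knot or link with this Conway notation.

\begin{theorem}\label{thm3}
Fix $n\ge2$. For all but $O(X^{n-1})$ of the $X^n$ tuples of integers with $1\le a_i\le X$, every cusp field of the complement of $C(a_1,\dots,a_n)$ equals its trace field.
\end{theorem}

These results are asymptotic. We give no explicit value for $R$, $\cA$ or $C$, so they do not decide Question \ref{qNR} for an individual knot. When $k_{\cM}\ne\Q$, we do not determine whether $k_{\cM}$ lies in the cusp field.

\subsection{Remarks on the proof strategy}
If the cusp shape does not generate the trace field, then some Galois automorphism $\sigma$ fixes it and moves the Dehn filling point $y$. Both $y$ and $\sigma y$ satisfy the multiplicative Dehn filling equations, and they have the same cusp shape. This is one equation too many, so the pairs $(y,\sigma y)$ are unlikely intersections. They have bounded height, and the method of Bombieri, Masser and Zannier \cite{BMZ1,BMZ3} forces them into a torsion coset.

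The main task is to identify this coset. Near the complete structure, the tangent spaces of the holonomy variety are positive for a Hermitian form that vanishes on every Dehn filling subgroup. This leaves two possibilities for general slopes. Either a set of cusps splits off, which is isolation, or the coset is the graph of a symmetry. In the second case volume rigidity shows that $y$ and $\sigma y$ have the same character.

Several of the techniques have precedents. Jeon proved that Dehn filling points have bounded height \cite{Je1,Je2}, building on Habegger \cite{Ha1,Ha2}. In \cite{Je3} he applied unlikely intersections on the square of the holonomy variety to compare two fillings. In \cite{Je4} he tested intersections with algebraic subgroups on the Jacobian in logarithmic coordinates, and deduced isolation from the existence of many anomalous subvarieties. Those last two arguments assume independence conditions on the cusp shapes; we use positivity instead. The use of volume to recover a character from its peripheral values is due to Dunfield \cite{Du}; see also \cite{Gu,KT}.

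\section{Background}

\subsection{Holonomy variety}\label{sec:hol}
Let $\cM$ have cusps $1,\dots,n$ to be filled, with $n\ge1$, and possibly further unfilled cusps. Fix a positively oriented basis $\fm_i,\fl_i$ of the $i$-th peripheral subgroup.

The character of $\rho:\pi_1\cM\to\mathrm{PSL}_2(\C)$ is the function $\chi(\gamma)=\tr^2\rho(\gamma)$. The characters form an affine algebraic set $X(\cM)$ over $\Q$, on which finitely many of the values $\chi(\gamma)$ serve as coordinates \cite{HP,Si}. We write $\Q(\chi)$ for the field generated by the values of $\chi$. Let $P\subset X(\cM)$ be the set of characters equal to $4$ on the peripheral subgroups of all unfilled cusps.

We recall the local theory \cite{Th,NZ}; see also \cite[Appendix B]{BP}.

\begin{theorem}[Thurston, Neumann--Zagier]\label{thm:NZ}
For every sufficiently small polydisc $B\subset\C^n$ centred at $0$ there is a holomorphic family of characters $\chi_u\in P$, $u\in B$, with the following properties.
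\begin{enumerate}
\item $\chi_0$ is the character of the complete structure. The $\chi_u$ fill an open subset of $P$, on which $u_1^2,\dots,u_n^2$ are holomorphic coordinates.
\item $\chi_u(\fm_i^a\fl_i^b)=2+2\cosh(au_i+bv_i)$. Here $v_i=u_i\tau_i(u)$, where $\tau_i$ is holomorphic and even in each variable, and $\operatorname{Im}\tau_i>0$. The matrix $\Omega(u)=(\partial v_i/\partial u_k)$ is symmetric.
\item If all $|p_i|+|q_i|$ are large, the system $p_iu_i+q_iv_i=2\pi\sqrt{-1}$ has a solution $u_\alpha\in B$, and $\chi_{u_\alpha}$ is the holonomy character of $\cM(\alpha)$. The cores of the filling are geodesics whose lengths tend to $0$ as the slopes grow.
\item A solution near $u_\alpha$ of $p_iu_i+q_iv_i=\vartheta_i\sqrt{-1}$, with $\vartheta_i$ real, gives a hyperbolic cone metric on $\cM(\alpha)$ with cone angles $\vartheta_i$ along the cores.
\end{enumerate}
\end{theorem}

Since $\Omega(0)=\operatorname{diag}(\tau_i(0))$, we may assume that $\operatorname{Im}\Omega$ is positive definite on $B$. We also assume $|u_i|<\pi$ on $B$. We call $\alpha$ \emph{long} if (3) applies to it, and we consider only long tuples from now on.

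Let $\Gm=\C^*$, and give $\Gm^{2n}$ the coordinates $M_1,L_1,\dots,M_n,L_n$. Let $E\subset P\times\Gm^{2n}$ be the algebraic set over $\Q$ defined by
\[
\chi(\fm_i^a\fl_i^b)=2+M_i^aL_i^b+M_i^{-a}L_i^{-b}\qquad(1\le i\le n,\ a,b\in\Z).
\]
The projection $E\to P$ is finite, and $\chi$ determines each pair $(M_i,L_i)$ up to simultaneous inversion. Put
\[
\phi(u):=(\chi_u;\,e^{u_1},e^{v_1},\dots,e^{u_n},e^{v_n})\in E.
\]
Changing the sign of $u_i$ inverts $(M_i,L_i)$ and changes nothing else. Hence $\phi(B)$ is the full preimage of $\{\chi_u:u\in B\}$. In particular it is an open subset of $E$ and an $n$-dimensional complex manifold.

Let $\cY$ be the unique irreducible component of $E$ that meets $\phi(B)$. Its image in $P$ is $\cC$, and it is the only component of $E$ with this image. So $k_{\cM}$ is also the field of definition of $\cY$. We write $\hol:\cY\to\Gm^{2n}$ for the projection. The closure of its image is the \emph{holonomy variety} of the filled cusps.

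\begin{lemma}\label{lem:const}
We have $k_{\cM}\subset\Q(\chi_u)$ for every $u\in B$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an automorphism of $\C$ fixing $\Q(\chi_u)$. Then $\sigma\phi(u)$ lies over $\chi_u$, so it lies in $\phi(B)$. The component $\sigma\cY$ of $E$ thus meets $\phi(B)$, and so equals $\cY$.
\end{proof}

The \emph{Dehn filling point} $y_\alpha:=\phi(u_\alpha)$ is algebraic, and its character generates $k(\cM(\alpha))$. The point $\hol(y_\alpha)$ lies in the subtorus
\[
H_\alpha:=\{M_i^{p_i}L_i^{q_i}=1,\ 1\le i\le n\}.
\]
More precisely,
\begin{equation}\label{eq:core}
(M_i,L_i)=(t_i^{-q_i},t_i^{p_i}),\qquad |t_i|\ne1,
\end{equation}
where $t_i$ is the holonomy of the $i$-th core geodesic. In particular $\hol(y_\alpha)$ determines $\alpha$.

\subsection{Cusp shapes and isolation}
Let $\fc$ be an unfilled cusp with peripheral basis $\fm,\fl$, and let $\gamma\in\pi_1\cM$ lie outside $\langle\fm,\fl\rangle$. Normalize $\fm$ and $\fl$ to be the translations by $1$ and $\tau$. A direct computation gives
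\[
\tau=\frac{\chi(\fl\gamma)-\chi(\fl^{-1}\gamma)}{\chi(\fm\gamma)-\chi(\fm^{-1}\gamma)}.
\]
The denominator is $4c\tr\gamma$, where $c$ is the lower left entry of $\gamma$, and it is non-zero at $\chi_0$. So $\tau$ is a quotient of polynomials over $\Q$, and is regular at $\chi_0$ (compare \cite{CDM}).

This is all we need to know about $\tau$. We call a rational function $f$ on $\cC$ \emph{admissible} if it is defined over $k_{\cM}$ and regular at $\chi_0$. We regard it as a function on $\cY$ and, after shrinking $B$, as a holomorphic function of $u\in B$. A non-empty set $J\subset\{1,\dots,n\}$ is \emph{$f$-isolated} if
\begin{equation}\label{eq:iso}
\frac{\partial f}{\partial u_k}\equiv0\quad\text{and}\quad\frac{\partial v_i}{\partial u_k}\equiv0\qquad(k\in J,\ i\notin J).
\end{equation}
For $f=\tau$ this is Definition \ref{def:iso}. The second condition in \eqref{eq:iso} is the strong geometric isolation of \cite{NR2}, taken with the unfilled cusps kept complete as in \cite{Je4}.

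\subsection{Volume of characters}
The volume of representations \cite{Du,Fr} is a continuous function $\vol:X(\cM)\to\R$, with maximum $\vol(\chi_0)=\vol\cM$. We use two of its properties.

\begin{theorem}\label{thm:vol}
\begin{enumerate}
\item \emph{(Francaviglia--Savini \cite{FS})} If a sequence of characters in $\cC$ has volume tending to $\vol\cM$, then it converges to $\chi_0$.
\item \emph{(Hodgson; see \cite{CCGLS,Du,KT})} On a dense Zariski open subset of $\cY$ the function $\vol$ is smooth, and its differential is a constant multiple of
\[
\eta:=\sum_{i=1}^n\big(\log|L_i|\,d\arg M_i-\log|M_i|\,d\arg L_i\big).
\]
\end{enumerate}
\end{theorem}

The formula in (2) is usually stated with all cusps deformed. The unfilled cusps contribute zero when it is restricted to $\cY$.

\subsection{Unlikely intersections}
Varieties are defined over $\Qb$. A sequence of algebraic points of an irreducible variety $Z$ is \emph{generic in $Z$} if each proper closed subset of $Z$ contains only finitely many terms. Every sequence of algebraic points has a subsequence that is generic in some irreducible subvariety: take a minimal closed set containing infinitely many terms. The image of a generic sequence under a morphism is generic in the closure of the image.

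We write $h$ for the absolute logarithmic Weil height, on $\Qb$ and on $\Gm^N(\Qb)\subset\mathbb{P}^N(\Qb)$. For $z\in\Gm^N(\Qb)$, let $\rk z$ be the rank of the multiplicative group generated by the coordinates of $z$. A \emph{torsion coset} is the translate of a subtorus by a torsion point. The smallest torsion coset containing $z$ has dimension $\rk z$.

We use Laurent's theorem \cite{La} that an irreducible subvariety of $\Gm^N$ with dense torsion points is a torsion coset, and the next two results.

\begin{theorem}[Delsinne {\cite[Th\'eor\`eme 1.6]{De}}]\label{thm:del}
Let $z_1,\dots,z_m\in\Qb^*$ be multiplicatively independent, and let $D=[\Q^{\mathrm{ab}}(z_1,\dots,z_m):\Q^{\mathrm{ab}}]$. For every $\epsilon>0$,
\[
h(z_1)\cdots h(z_m)\ge c(m,\epsilon)\,D^{-1-\epsilon},\qquad c(m,\epsilon)>0.
\]
\end{theorem}

The following structure theorem for anomalous subvarieties is due to Zilber \cite{Zi}, Poizat \cite{Po} and Bombieri--Masser--Zannier \cite{BMZ2}. For this form see \cite[Theorem 4.6]{Ki}.

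\begin{theorem}\label{thm:str}
Let $Z\subset\Gm^N$ be irreducible. There is a finite set of algebraic subgroups $G\subset\Gm^N$ with the following property. Let $K$ be a coset of a subtorus, and let $U$ be a component of $Z\cap K$ with $\dim U>\dim Z+\dim K-N$. Then $U$ lies in a coset $zG$ of one of these subgroups, and
\[
\dim U\le\dim(Z\cap zG)+\dim(K\cap zG)-\dim G.
\]
\end{theorem}

Together they give the Zilber--Pink statement for points of bounded height. This is essentially due to Bombieri, Masser and Zannier \cite{BMZ1,BMZ3}. We include the argument for the form we need.

\begin{proposition}\label{prop:ZP}
Let $(z_j)$ be a sequence of bounded height that is generic in $Z\subset\Gm^N$. Let $T$ be the smallest torsion coset containing $Z$. Then for all large $j$,
\[
\dim Z+\rk z_j\ge\dim T.
\]
\end{proposition}

\begin{proof}
Take a counterexample with $\dim T$ minimal. After a torsion translation and a monomial change of coordinates, we may assume $T=\Gm^N$. After passing to a subsequence, $m=\rk z_j$ is constant and $s:=N-m$ exceeds $r:=\dim Z$. Implied constants below do not depend on $j$.

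Let $D_j=[\Q^{\mathrm{ab}}(z_j):\Q^{\mathrm{ab}}]$, and let $\Gamma_j\subset\Z^N$ consist of the $a$ for which $z_j^a$ is a root of unity. It is a primitive lattice of rank $s$. By the product formula, $a\mapsto h(z_j^a)$ is a finite sum of absolute values of linear forms. It therefore extends to a seminorm on $\R^N$ which is $O(|a|)$ and vanishes on $\R\Gamma_j$. Hence $h(z_j^a)\ll\operatorname{dist}(a,\R\Gamma_j)$.

The orthogonal projection of $\Z^N$ to $(\R\Gamma_j)^\perp$ has covolume $1/\det\Gamma_j$. By Minkowski's second theorem there are $b_1,\dots,b_m\in\Z^N$, independent modulo $\Gamma_j$, with $\prod_i h(z_j^{b_i})\ll1/\det\Gamma_j$. Theorem \ref{thm:del} gives $\det\Gamma_j\ll D_j^{1+\epsilon}$, which is trivial if $m=0$. By Minkowski's theorem again, $\Gamma_j$ contains independent vectors $a_1,\dots,a_s$ with
\begin{equation}\label{eq:mink}
|a_1|\le\dots\le|a_s|,\qquad|a_1|\cdots|a_s|\ll D_j^{1+\epsilon}.
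\end{equation}
We fix $\epsilon$ so that $(1+\epsilon)r<s$. The equations $x^{a_i}=z_j^{a_i}$ for $1\le i\le r$ are defined over $\Q^{\mathrm{ab}}$. They cut out a finite union $K_j$ of torsion cosets of dimension $N-r$.

\begin{enumerate}
\item Suppose $z_j$ is isolated in $Z\cap K_j$ for infinitely many $j$. Then so are its conjugates over the compositum of $\Q^{\mathrm{ab}}$ and a field of definition of $Z$. B\'ezout's theorem and \eqref{eq:mink} give
\[
D_j\ll|a_1|\cdots|a_r|\ll D_j^{(1+\epsilon)r/s}.
\]
So $D_j$ is bounded, and we may assume that $a_1,\dots,a_s$ do not depend on $j$. The closure of the image of $Z$ under $(x^{a_1},\dots,x^{a_s})$ has dimension less than $s$ and has dense torsion points. By Laurent's theorem it is a proper torsion coset. This contradicts $T=\Gm^N$.

\item Otherwise, for large $j$, the point $z_j$ lies on a component $U$ of $Z\cap K$ with $\dim U>0$, where $K$ is a component of $K_j$. As $\dim Z+\dim K=N$, Theorem \ref{thm:str} applies. We may assume that the subgroup $G$ it provides does not depend on $j$. Note that $\dim G>0$.

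Let $\pi$ be the quotient map to the torus $\Gm^N/G$. Since the sequence is generic, $\dim(Z\cap z_jG)=\dim Z-\dim\pi(Z)$ for large $j$. Also $\dim(K\cap z_jG)=\dim K-\dim\pi(K)$. Hence
\[
\dim\pi(Z)+\dim\pi(K)-(N-\dim G)\le-\dim U<0.
\]
Now $\rk\pi(z_j)\le\dim\pi(K)$, and $\pi(Z)$ lies in no proper torsion coset. So the points $\pi(z_j)$ form a counterexample in a torus of smaller dimension, contrary to minimality.\qedhere
\end{enumerate}
\end{proof}

\section{Main Result I}

We prove Theorem \ref{thm1} in the following more general form, in which $\cM$ need not have an unfilled cusp.

\begin{theorem}\label{thm1f}
Let $f$ be admissible. If no set is $f$-isolated, then $k(\cM(\alpha))=k_{\cM}(f(y_\alpha))$ for general $\alpha$. If some set is $f$-isolated, then for every $R$ and $\cA$ the degree $[k(\cM(\alpha)):k_{\cM}(f(y_\alpha))]$ is unbounded on the $(R,\cA)$-general tuples.
\end{theorem}

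For example, suppose $\cM$ has a single cusp and $\tr^2\gamma$ is not constant on $\cC$. Then $\tr^2\gamma$ generates the invariant trace field over $k_{\cM}$ for all but finitely many closed fillings of $\cM$.

\medskip
\noindent\textbf{Convention.} A sequence of tuples $\alpha^{(j)}$ is \emph{divergent} if $|p_i^{(j)}|+|q_i^{(j)}|\to\infty$ for every $i$. It is \emph{free} if, for every $R$ and $\cA$, all but finitely many of its terms are $(R,\cA)$-general. Since $\mathrm{GL}_2(\Q)$ is countable, a statement that does not hold for general $\alpha$ fails along a free sequence. We abbreviate $y_{\alpha^{(j)}}$ and $H_{\alpha^{(j)}}$ to $y_j$ and $H_j$.

\subsection{Preliminary lemmas}
Let $W=\Q^{2n}=W_1\oplus\dots\oplus W_n$, where $W_i$ is the plane with coordinates $u_i,v_i$. For $J\subset\{1,\dots,n\}$ put $W_J=\bigoplus_{i\in J}W_i$. We identify each tangent space of $\Gm^{2n}$ with $W_\C$ by logarithmic coordinates. The tangent space of a torsion coset is then the complexification of a subspace of $W$, which we call its \emph{direction}.

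Give $W$ the symplectic form $\omega=\sum du_i\wedge dv_i$. The direction $\fh_j$ of $H_j$ is the sum of the lines $\ell_i^{(j)}\subset W_i$ spanned by $(-q_i^{(j)},p_i^{(j)})$, so it is Lagrangian.

We call a complex subspace of $W_\C$ \emph{positive} if the Hermitian form
\[
Q(w):=\frac{\omega(\overline w,w)}{2\sqrt{-1}}
\]
is positive definite on it. If $I\subset W_\R$ is isotropic, then $Q$ vanishes on $I_\C$. Therefore
\begin{equation}\label{eq:trans}
\Lambda\cap I_\C=0\quad\text{whenever $\Lambda$ is positive and $I$ is real isotropic.}
\end{equation}
The differential of $\hol$ identifies the tangent space of $\cY$ at $\phi(u)$ with
\[
\Lambda_u:=\{(\xi,\Omega(u)\xi):\xi\in\C^n\},
\]
where the $u$-coordinates are listed first. Since $\Omega$ is symmetric, $Q(\xi,\Omega\xi)=\overline\xi^{\,T}(\operatorname{Im}\Omega)\xi$. Thus $\Lambda_u$ is positive.

Suppose an irreducible subvariety $Y\subset\cY$ meets $\phi(B)$. Then $Y\cap\phi(B)$ is open in $Y$ for the Euclidean topology, and hence Zariski dense. So $\hol$ is generically finite on $Y$. At each smooth point $y$ of $Y$ in $\phi(B)$, we regard $T_yY$ as a positive subspace of $W_\C$.

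\begin{lemma}\label{lem:end}
Let $(\alpha^{(j)})$ be free, and let $A\in\operatorname{End}(W)$ satisfy $A\fh_j\subset\fh_j$ for all large $j$. Then $A$ preserves each $W_i$ and acts on it by a scalar.
\end{lemma}
\begin{proof}
The block $A_{ki}:W_i\to W_k$ maps $\ell_i^{(j)}$ into $\ell_k^{(j)}$. If it had rank one, then for each large $j$ either $\ell_i^{(j)}$ would be its kernel or $\ell_k^{(j)}$ its image. This contradicts divergence. If it had rank two and $i\ne k$, then $\alpha_k^{(j)}$ would be the image of $\alpha_i^{(j)}$ under a fixed element of $\mathrm{GL}_2(\Q)$. This contradicts freeness. Finally, $A_{ii}$ has infinitely many invariant lines, so it is scalar.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $(\alpha^{(j)})$ be divergent. Let $S\subset W$ be a subspace and $\Lambda\subset S_\C$ a positive subspace such that
\[
\dim\Lambda+\dim(S\cap\fh_j)\ge\dim S
\]
for all large $j$. Then $\dim\Lambda=\dim(S\cap\fh_j)=\frac12\dim S$ for all large $j$. If the sequence is free, then $S=W_J$ for some $J$, possibly empty.
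\end{lemma}
\begin{proof}
By \eqref{eq:trans}, every isotropic $I\subset S$ has $\dim\Lambda+\dim I\le\dim S$. So equality holds in the hypothesis, and $S\cap\fh_j$ is a maximal isotropic subspace of $S$. In particular it contains the radical of $\omega|_S$. By divergence, a non-zero vector lies in $\fh_j$ for only finitely many $j$. Hence the radical is zero, and the first claim follows.

We now have $W=S\oplus S^\perp$. Since $\fh_j$ is Lagrangian,
\[
\dim(S^\perp\cap\fh_j)=2n-\dim(S+\fh_j)=n-\tfrac12\dim S.
\]
So $\fh_j=(S\cap\fh_j)\oplus(S^\perp\cap\fh_j)$, and the projection onto $S$ along $S^\perp$ preserves $\fh_j$. If the sequence is free, Lemma \ref{lem:end} shows that this projection acts on each $W_i$ by $0$ or $1$.
\end{proof}

\subsection{Heights of Dehn filling points}
The next statement is Jeon's bounded height theorem \cite{Je1,Je2}. We give a short proof in our setting, using Habegger's method \cite{Ha1,Ha2} and \eqref{eq:trans}.

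\begin{proposition}\label{prop:ht}
The height of $\hol(y_\alpha)$ is bounded as $\alpha$ runs over the long tuples. Consequently $[k(\cM(\alpha)):\Q]\to\infty$ along every sequence of distinct long tuples.
\end{proposition}
\begin{proof}
Suppose that $x_j=\hol(y_j)$ has height tending to infinity. Passing to a subsequence, we may assume that $(y_j)$ is generic in some $Y\subset\cY$ of dimension $r\ge1$. We may also assume that each unit vector $(p_i^{(j)},q_i^{(j)})/|(p_i^{(j)},q_i^{(j)})|$ converges, say to $(c_i,d_i)$. Let $X$ be the closure of $\hol(Y)$.

The common kernel of the forms $c_iu_i+d_iv_i$ is a real Lagrangian subspace. By \eqref{eq:trans}, some $r$ of these forms, say the first $r$, are local coordinates on a small open set $U\subset Y\cap\phi(B)$. For a large integer $N$, choose $(a_i,b_i)\in\Z^2$ within distance $1$ of $N(c_i,d_i)$, and put
\[
\psi=(M_i^{a_i}L_i^{b_i})_{1\le i\le r}:X\to\Gm^r.
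\]
The functions $(a_iu_i+b_iv_i)/N$ converge uniformly on $U$ to the chosen coordinates. So the image of $U$ under $(a_iu_i+b_iv_i)_{i\le r}$ contains a polydisc of radius $\delta N$, with $\delta>0$ independent of $N$. Exponentiating, we find a non-empty Euclidean open subset of $\Gm^r$ whose points have $\gg N^r$ preimages under $\psi$. Thus $\deg\psi\gg N^r$.

Let $\mathcal L$ and $\mathcal D$ be the pullbacks of the hyperplane classes of $\mathbb{P}^r$ and $\mathbb{P}^{2n}$ to a desingularization of the closure of the graph of $\psi$. They are nef. We have $\mathcal L^r=\deg\psi\gg N^r$, and B\'ezout's theorem gives $\mathcal L^{r-1}\cdot\mathcal D\ll N^{r-1}$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $\mathcal L-\lambda\mathcal D$ is big if $\mathcal L^r>r\lambda\,\mathcal L^{r-1}\cdot\mathcal D$. We fix $N$ so large that this holds for $\lambda=4r+1$. A multiple of $\mathcal L-\lambda\mathcal D$ is then effective. Since $(x_j)$ is generic in $X$,
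\begin{equation}\label{eq:low}
h(\psi(x_j))\ge(4r+1)h(x_j)-O(1).
\end{equation}

On the other hand, $|b_ic_i-a_id_i|\le1$. Dropping the index $j$ from the slopes, we get $|b_ip_i-a_iq_i|\le2(|p_i|+|q_i|)$ for large $j$. By \eqref{eq:core}, at the point $x_j$,
\[
h(M_i^{a_i}L_i^{b_i})=|b_ip_i-a_iq_i|\,h(t_i)\le2\big(h(M_i)+h(L_i)\big)\le4h(x_j).
\]
So $h(\psi(x_j))\le4r\,h(x_j)$, which contradicts \eqref{eq:low}.

The last claim follows from Northcott's theorem. Indeed, the points $\hol(y_\alpha)$ are distinct, and have degree at most $2^n[k(\cM(\alpha)):\Q]$.
\end{proof}

\subsection{Dehn filling points and their conjugates}
We first describe the Zariski closure of a sequence of Dehn filling points. For a related statement under a hypothesis on the cusp shapes, see \cite{Je3}.

\begin{proposition}\label{prop:one}
Let $(\alpha^{(j)})$ be divergent, with $(y_j)$ generic in $Y\subset\cY$. Let $S$ be the direction of the smallest torsion coset containing $\hol(Y)$. Then for large $j$,
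\[
\dim Y=\dim(S\cap\fh_j)=\tfrac12\dim S.
\]
If the sequence is free, then $S=W$ and $Y=\cY$.
\end{proposition}
\begin{proof}
The point $\hol(y_j)$ lies in $H_j$ and in a torsion coset of direction $S$. So its rank is at most $\dim(S\cap\fh_j)$. Propositions \ref{prop:ZP} and \ref{prop:ht} give $\dim Y+\dim(S\cap\fh_j)\ge\dim S$. The first claim follows from Lemma \ref{lem:pos}, applied to $\Lambda=T_yY$ at a smooth point $y$ of $Y$ in $\phi(B)$.

If the sequence is free, then $S=W_J$. For $i\notin J$, both $M_i$ and $L_i$ would be roots of unity at $y_j$, contrary to \eqref{eq:core}. Hence $S=W$ and $\dim Y=n$.
\end{proof}

The next proposition is the central step in the proofs of Theorems \ref{thm1} and \ref{thm2}.

\begin{proposition}\label{prop:two}
In the setting of Proposition \ref{prop:one}, let $f$ be admissible. Let $\sigma_j\in\Gal(\Qb/k_{\cM})$ preserve $Y$ and fix $f(y_j)$. Suppose that $(y_j,\sigma_jy_j)$ is generic in $Z\subset Y\times Y$, and put $e=\dim Z-\dim Y$. Let $S_Z\subset S\oplus S$ be the direction of the smallest torsion coset containing $(\hol\times\hol)(Z)$, and let
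\[
F:=\{w\in S:(w,0)\in S_Z\}.
\]
Then both projections $Z\to Y$ are dominant, and the following hold.
\begin{enumerate}
\item $\dim F=2e$, and $\dim(F\cap\fh_j)=e$ for large $j$. If the sequence is free, then $F=W_J$ with $|J|=e$.
\item There is a smooth dense Zariski open set $Y^\circ\subset Y$ such that, for all $y\in Y^\circ\cap\phi(B)$, the space $T_yY\cap F_\C$ has dimension $e$ and $df$ vanishes on it.
\item If $e=0$, then $S_Z$ is the graph of an automorphism of $S$ which preserves $S\cap\fh_j$ for large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
A proper closed subset of $Y$ has finitely many Galois conjugates. So $(\sigma_jy_j)$ is generic in $Y$ as well, and both projections $Z\to Y$ are dominant. It follows that $\hol\times\hol$ is generically finite on $Z$, and that both projections $S_Z\to S$ are onto. We also have $f(y)=f(y')$ as rational functions of $(y,y')\in Z$, because this holds along a generic sequence.

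Put $d=\dim Y$. The second projection $S_Z\to S$ has kernel $F\oplus0$. By Proposition \ref{prop:one},
\begin{equation}\label{eq:dims}
\dim S_Z=2d+\dim F,\qquad\dim\big(S_Z\cap(\fh_j\oplus\fh_j)\big)\le d+\dim(F\cap\fh_j).
\end{equation}
The subgroup $H_j$ is defined over $\Q$, and the height is Galois invariant. So the points $(\hol y_j,\hol\sigma_jy_j)$ lie in $H_j\times H_j$ and have bounded height. Proposition \ref{prop:ZP} gives
\begin{equation}\label{eq:ZP2}
d+e+\dim\big(S_Z\cap(\fh_j\oplus\fh_j)\big)\ge\dim S_Z.
\end{equation}
Combining \eqref{eq:dims} and \eqref{eq:ZP2}, we obtain for large $j$
\begin{equation}\label{eq:F}
e+\dim(F\cap\fh_j)\ge\dim F.
\end{equation}

Consider the dense open set of smooth points $(y,y')\in Z$ such that $y$ and $y'$ are smooth on $Y$, the function $f$ is regular at both, and the second projection is a submersion at $(y,y')$. Its first projection contains a dense open set $Y^\circ$. Let $y\in Y^\circ\cap\phi(B)$, and choose such a point $(y,y')$ above it. The tangent space there to the fibre of the second projection is $\Lambda\oplus0$, where $\Lambda\subset T_yY$ has dimension $e$. The tangent space of $Z$ maps into $(S_Z)_\C$, so $\Lambda\subset F_\C$. Since $f$ is constant along the fibre, $df$ vanishes on $\Lambda$.

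By \eqref{eq:F}, Lemma \ref{lem:pos} applies to the positive subspace $\Lambda$ of $F_\C$. This proves (1). It also applies to the positive subspace $T_yY\cap F_\C$, which contains $\Lambda$. The two therefore have the same dimension and coincide. This proves (2).

If $e=0$, then $F=0$ and $\dim S_Z=\dim S$. So $S_Z$ is the graph of an automorphism of $S$. By \eqref{eq:ZP2}, it meets $\fh_j\oplus\fh_j$ in dimension at least $d=\dim(S\cap\fh_j)$. This proves (3).
\end{proof}

The case $e=0$ will be handled by the following variant of Dunfield's argument \cite{Du}.

\begin{lemma}\label{lem:vol}
Let $Z\subset\cY\times\cY$ be irreducible, with both projections dominant. Mark the coordinates of the second factor by a prime. Suppose that, for some integer $N\ge1$ and signs $a_i=\pm1$,
\[
(M_i')^N=M_i^{a_iN},\qquad(L_i')^N=L_i^{a_iN}\qquad(1\le i\le n)
\]
on $Z$. Then $\chi'=\chi$ on $Z$.
\end{lemma}
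\begin{proof}
The two pullbacks of $\eta$ to $Z$ agree. A smooth dense Zariski open subset of $Z$ is connected and is dense in the Euclidean topology. So Theorem \ref{thm:vol}(2) and continuity show that $\vol(\chi')-\vol(\chi)$ is constant on $Z$. Both projections have dense image, so both terms have supremum $\vol\cM$. The constant is therefore zero.

Let $B'\subset B$ be a polydisc centred at $0$ on which $|u_i|<\pi/N$. By Theorem \ref{thm:vol}(1), there is $\delta>0$ such that all points of $\cY$ of volume greater than $\vol\cM-\delta$ lie in $\phi(B')$. The condition $\vol(\chi)>\vol\cM-\delta$ thus defines a non-empty Euclidean open subset of $Z$ whose points have the form $(\phi(u),\phi(u'))$ with $u,u'\in B'$.

At such a point $e^{Nu_i'}=e^{a_iNu_i}$ and $|Nu_i'-a_iNu_i|<2\pi$. Hence $u_i'=a_iu_i$ for all $i$, and $\chi'=\chi$. This subset is Zariski dense in $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
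Theorem \ref{thm1} is the case $f=\tau$ of Theorem \ref{thm1f}.

\begin{proof}[Proof of Theorem \ref{thm1f}]
By Lemma \ref{lem:const}, $k_{\cM}(f(y_\alpha))\subset k(\cM(\alpha))$. Assume that no set is $f$-isolated, and that the inclusion is proper along a free sequence $(\alpha^{(j)})$. Choose $\sigma_j\in\Gal(\Qb/k_{\cM})$ which fixes $f(y_j)$ and moves the character of $y_j$. After passing to a subsequence, $(y_j)$ is generic in $\cY$ by Proposition \ref{prop:one}, and $(y_j,\sigma_jy_j)$ is generic in some $Z\subset\cY\times\cY$. Proposition \ref{prop:two} gives $F=W_J$ with $|J|=e$.

\begin{enumerate}
\item Suppose $e>0$. For $u$ in a dense subset of $B$, the space $\Lambda_u\cap(W_J)_\C$ has dimension $|J|$. It is contained in the space of all $(\xi,\Omega(u)\xi)$ with $\xi$ supported on $J$, so the two are equal. Hence $\Omega(u)\xi$ is supported on $J$ whenever $\xi$ is. That is, $\partial v_i/\partial u_k=0$ for $k\in J$ and $i\notin J$. As $df$ vanishes on this space, we also have $\partial f/\partial u_k=0$ for $k\in J$. By continuity \eqref{eq:iso} holds on $B$. So $J$ is $f$-isolated, a contradiction.

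\item Suppose $e=0$. By Proposition \ref{prop:two}(3) and Lemma \ref{lem:end}, $S_Z$ is the graph of a map acting on each $W_i$ by a scalar $a_i\in\Q^*$. So for a suitable integer $N\ge1$, the relations $(M_i')^N=M_i^{a_iN}$ and $(L_i')^N=L_i^{a_iN}$ hold on $Z$. Evaluate them at $(y_j,\sigma_jy_j)$ and take heights. Galois invariance gives
\[
h(M_i)+h(L_i)=|a_i|\big(h(M_i)+h(L_i)\big).
\]
The left side is positive by \eqref{eq:core} and Kronecker's theorem, so $a_i=\pm1$. By Lemma \ref{lem:vol}, $y_j$ and $\sigma_jy_j$ have the same character. This contradicts the choice of $\sigma_j$.
\end{enumerate}
This proves the first assertion.

Now let $J$ be $f$-isolated, with complement $I$. Then $f$ and $v_I=(v_i)_{i\in I}$ depend only on $u_I=(u_i)_{i\in I}$. We claim that the equations $p_iu_i+q_iv_i=2\pi\sqrt{-1}$ with $i\in I$ determine $u_I$. Indeed, the difference of two solutions $(u_I,v_I)$ has the form $(\xi,\widetilde\Omega\xi)$, where $\widetilde\Omega$ is the average of the $I\times I$ block of $\Omega$ along a segment. This matrix is symmetric with positive definite imaginary part. The difference also lies in the complexified direction of $H_\alpha$, so it vanishes by \eqref{eq:trans}.

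Thus $f(y_\alpha)$ depends only on the slopes $\alpha_i$ with $i\in I$. Given $R$ and $\cA$, choose infinitely many distinct long $(R,\cA)$-general tuples in which these slopes are fixed. Along them $f(y_\alpha)$ is constant, while $[k(\cM(\alpha)):\Q]\to\infty$ by Proposition \ref{prop:ht}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Here $n=1$, and $\{1\}$ is isolated exactly when $\tau$ is constant. The dichotomy follows from Theorem \ref{thm1} and Proposition \ref{prop:ht}. If $\tau$ is constant on $\cC$, then its value is fixed by $\Gal(\Qb/k_{\cM})$ and so lies in $k_{\cM}$. Since $\tau$ is not real, this is impossible when $k_{\cM}=\Q$.
\end{proof}

\section{Main Result II}

In this section we prove Theorem \ref{thm2}. The slopes may now be related to each other. So $Y$ may be smaller than $\cY$, and $F$ need not be of the form $W_J$.

\subsection{Preliminary lemma}
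We first show that a large index forces $e>0$ in Proposition \ref{prop:two}.

\begin{lemma}\label{lem:sel}
Let $(y_j)$ be generic in $Y$, and let $O_j\subset Y(\Qb)$ be finite sets with $|O_j|\to\infty$. After passing to a subsequence, there are $y_j'\in O_j$ such that $(y_j,y_j')$ is generic in a subvariety $Z\subset Y\times Y$ with $\dim Z>\dim Y$.
\end{lemma}
\begin{proof}
The closed subsets of $Y\times Y$ that are defined over $\Qb$ and have dimension at most $\dim Y$ can be listed as $Z_1,Z_2,\dots$. For each $l$, the first projection of $Z_1\cup\dots\cup Z_l$ has finite fibres of bounded size over a dense open subset of $Y$. We can therefore choose $j_1<j_2<\cdots$ and $y'_{j_l}\in O_{j_l}$ with
\[
(y_{j_l},y'_{j_l})\notin Z_1\cup\dots\cup Z_l.
\]
A subsequence of these pairs is generic in some $Z$, and $Z$ is not on the list.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}
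Suppose the theorem is false. Then there are manifolds $\cN_j$ of volume at most $V$, with cusps $\fc_j$ of shape $\tau^{(j)}$, which do not satisfy the conclusion and for which
\[
[k(\cN_j):\Q(\tau^{(j)})]\to\infty.
\]
Infinitely many of the $\cN_j$ are distinct. By the J\o rgensen--Thurston theorem \cite{Th}, we may pass to a subsequence so that $\cN_j=\cM(\alpha^{(j)})$ for a fixed $\cM$ and a divergent sequence $(\alpha^{(j)})$. We may assume that $\fc_j$ comes from a fixed unfilled cusp $\fc$, so that $\tau^{(j)}=\tau(y_j)$. We may also assume that $(y_j)$ is generic in some $Y\subset\cY$.

Let $k\supset k_{\cM}$ be a number field over which $Y$ is defined. Let $O_j\subset Y$ be the orbit of $y_j$ under $\Gal(\Qb/k(\tau^{(j)}))$. Then
\[
|O_j|\ge\frac{[k(\cN_j):\Q(\tau^{(j)})]}{[k:\Q]}\to\infty.
\]
By Lemma \ref{lem:sel}, we are in the situation of Proposition \ref{prop:two} with $f=\tau$ and $e\ge1$.

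Fix $j$ so large that $y_j\in Y^\circ$, that $\dim(F\cap\fh_j)=e$, and that the core geodesics $\gamma_1,\dots,\gamma_n$ of $\cN_j$ have length less than $\varepsilon$. Consider the linear map
\[
\theta:W\to\Q^n,\qquad\theta=\big(p_i^{(j)}u_i+q_i^{(j)}v_i\big)_{1\le i\le n}.
\]
Its kernel is $\fh_j$, so $\theta(F)$ has dimension $2e-e=e$. Choose a non-zero integer vector $(b_1,\dots,b_n)\in\theta(F)$.

View $Y^\circ\cap\phi(B)$ as a submanifold of $W_\C$ through the coordinates $u_i,v_i$. By Proposition \ref{prop:two}(2), its projection to $W_\C/F_\C$ has constant rank. The connected component $\Sigma$ through $y_j$ of the fibre of this projection is an $e$-dimensional complex manifold with tangent spaces $T_yY\cap F_\C$. As $d\tau$ vanishes on these spaces, $\tau$ is constant on $\Sigma$.

The map $\theta$ sends $\Sigma$ into the $e$-dimensional affine space $2\pi\sqrt{-1}\,(1,\dots,1)+\theta(F)_\C$. Its differential on $\Sigma$ is injective by \eqref{eq:trans}, so it is a local biholomorphism at $y_j$. Hence $\Sigma$ contains a path through $y_j$, parametrized by small real $s$, on which
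\[
p_i^{(j)}u_i+q_i^{(j)}v_i=(2\pi+sb_i)\sqrt{-1}\qquad(1\le i\le n).
\]
By Theorem \ref{thm:NZ}(4), this is a path of cone metrics on $\cN_j$ with cone angles $2\pi+sb_i$ along $\gamma_i$. The shape of $\fc_j$ is constant along it. So $\cN_j$ does satisfy the conclusion, a contradiction.
\end{proof}

\section{Main Result III}

\subsection{Augmented two-bridge links}
Let $n\ge2$ and $a_1,\dots,a_n\ge2$. We draw $C(a_1,\dots,a_n)$ as an alternating four-strand plat. At the bottom, caps join strands $1,2$ and strands $3,4$. The $i$-th twist region has $a_i$ crossings. It involves strands $2,3$ if $i$ is odd, and strands $1,2$ if $i$ is even. At the top, two caps join the strands of the last twist region to the other two strands.

Encircle the $i$-th twist region by an unknotted circle $C_i$, and remove all full twists from the region. The complement $\cM$ of the resulting link depends only on the parities of the $a_i$, and it is hyperbolic \cite{Ad,Pu}. Let cusp $i$ correspond to $C_i$, with $\fm_i$ a meridian and $\fl_i$ the boundary of the crossing disc. The complement of $C(a_1,\dots,a_n)$ is $\cM(\alpha)$ with
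\begin{equation}\label{eq:slopes}
\alpha_i=\pm1/\lfloor a_i/2\rfloor,
\end{equation}
where the sign depends only on $i$ once $\cM$ and the bases are fixed.

We describe the Wirtinger presentation of $\pi_1\cM$ level by level. Level $0$ lies just above the bottom caps, and level $i$ lies just above the $i$-th region and its circle. Each level carries meridians $g_1,\dots,g_4$ of the four strands.
\begin{itemize}
\item At level $0$ we have $g_1=g_2^{-1}$ and $g_4=g_3^{-1}$.
\item Let $g,g'$ be the two meridians at level $i-1$ that are encircled by $C_i$. Then $\lambda_i=gg'$ is a longitude of $C_i$, and it commutes with a meridian $\mu_i$ of $C_i$. To reach level $i$, we conjugate $g$ and $g'$ by $\mu_i$. If $a_i$ is odd, we then apply the move $(g,g')\mapsto(gg'g^{-1},g)$ or its inverse. The other two meridians do not change.
\item At level $n$, the two meridians of the last region are the inverses of the other two.
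\end{itemize}
The group is generated by the meridians at level $0$ together with $\mu_1,\dots,\mu_n$. The last item shows that, for the pair $g,g'$ encircled by $C_n$,
\begin{equation}\label{eq:top}
\mu_ng\mu_n^{-1}\text{ and }\mu_ng'\mu_n^{-1}\text{ are words in the meridians at level }n-1.
\end{equation}

\begin{proposition}\label{prop:2b}
For this manifold $\cM$ we have $k_{\cM}=\Q$, and no set of cusps is isolated from an unfilled cusp.
\end{proposition}

\begin{proof}
Choose $u\in B$ such that $M_1,\dots,M_n$ are algebraically independent over $\Q$ at $\phi(u)$. Let $\rho:\pi_1\cM\to\mathrm{PGL}_2(\C)$ have character $\chi_u$. All $u_i$ and $v_i$ are non-zero and small. So $\rho(\mu_i)$ and $\rho(\lambda_i)$ are non-trivial, are not parabolic, and have the same two fixed points. The meridians of the strands have $\tr^2=4$. Since $\rho(\lambda_i)$ does not, the pair encircled by $C_i$ maps to two parabolic elements with distinct fixed points.

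After a conjugation, the meridians $g_2,g_3$ at level $0$ map to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\]
Put $K_0=\Q(z)$. Suppose that $1\le i\le n-1$ and that the meridians at level $i-1$ map into $\mathrm{PGL}_2(K_{i-1})$. Represent $\rho(\lambda_i)$ by a matrix $A_i\in\mathrm{GL}_2(K_{i-1})$. Since $\rho(\mu_i)$ is non-trivial and has the same fixed points, it is represented by $A_i+s_iI$ for some $s_i\in\C$. Put $K_i=K_{i-1}(s_i)$. The meridians at level $i$ then map into $\mathrm{PGL}_2(K_i)$.

Two parabolic elements with distinct fixed points have trivial common centralizer. So by \eqref{eq:top}, $\rho(\mu_n)$ is the unique element conjugating one given pair in $\mathrm{PGL}_2(K_{n-1})$ to another. It is therefore fixed by $\operatorname{Aut}(\C/K_{n-1})$, and lies in $\mathrm{PGL}_2(K_{n-1})$. With Lemma \ref{lem:const} we obtain
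\[
k_{\cM}\subset\Q(\chi_u)\subset K_{n-1}=\Q(z,s_1,\dots,s_{n-1}).
\]
The field $\Q(\chi_u)$ has transcendence degree $n$. Hence $K_{n-1}$ is purely transcendental over $\Q$, and $k_{\cM}=\Q$.

Next, $(2+z)^2=2+L_1+L_1^{-1}$, so $z$ is algebraic over $\Q(L_1)$. If $x,x'$ are the eigenvalues of $A_i$, then $(x+s_i)/(x'+s_i)=M_i^{\pm1}\ne1$. So $s_i$ is algebraic over $K_{i-1}(M_i)$. Since $\chi_u(\lambda_{i+1})\in K_i$, it follows that
\[
L_{i+1}\text{ is algebraic over }\Q(L_1,M_1,\dots,M_i)\qquad(1\le i\le n-1).
\]
The point $\phi(u)$ is a generic point of $\cY$ over $\Q$, so the same holds for the corresponding functions on $B$.

The functions $M_1,\dots,M_i$ do not depend on $u_{i+1}$. The function $L_{i+1}$ does, because the diagonal entries of $\Omega$ are non-zero. Therefore $L_1$ depends on $u_{i+1}$. By the symmetry of $\Omega$,
\[
\frac{\partial v_1}{\partial u_k}=\frac{\partial v_k}{\partial u_1}\not\equiv0\qquad(1\le k\le n).
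\]
An isolated set $J$ must thus contain $1$, and hence every index. The shape of the unfilled cusp would then be constant on $\cC$. As in the proof of Corollary \ref{cor1}, it would lie in $k_{\cM}=\Q$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}
There are $2^n$ choices for the parities of the $a_i$. Each of the corresponding manifolds $\cM$ has at most two unfilled cusps. By Theorem \ref{thm1} and Proposition \ref{prop:2b}, there are $R$ and $\cA$, depending only on $n$, such that
\[
k(\cM(\alpha))=\Q(\tau(\alpha))
\]
for all these manifolds and cusps, whenever $\alpha$ is $(R,\cA)$-general. Since $\cM(\alpha)$ is a link complement, $k(\cM(\alpha))$ is its trace field.

It remains to count the exceptional tuples. Those in which some $a_i$ is at most $2R+1$ number $O(X^{n-1})$. By \eqref{eq:slopes}, a relation $\alpha_k=A\alpha_i$ with $i\ne k$ and $A\in\cA$ determines $a_k$ from $a_i$ and the parities. So these relations also account for only $O(X^{n-1})$ tuples.
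\end{proof}

\end{document}
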